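# Bounds for steady water waves with vorticity by a change of unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlov and Kuznetsov bounded the stream function, the profile and the total head of a steady water wave with vorticity in terms of laminar flows, allowing counter-currents. We give a short proof. If $Y$ is the inverse of a laminar stream function, then $Y(\psi)-y$ satisfies an elliptic equation with no zeroth-order term, even at stagnation points. The maximum principle therefore applies directly, without sliding, Harnack's inequality or a hodograph transform. The main theorem follows for merely continuous vorticity. We also prove its three companion theorems. One clause of these needs the additional hypothesis $\psi\le1$, and we show that it is false otherwise.

## 1. The problem and the theorems

Let $\eta\in C^1(\mathbb R)$ be positive and bounded. Put $D=\{0<y<\eta(x)\}$ and $S=\{y=\eta(x)\}$. Let $\psi\in C^2(D)\cap C^1(\overline D)$ satisfy
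$$
\Delta\psi+\omega(\psi)=0\ \text{ in }D,\qquad \psi(x,0)=0,\qquad \psi=1\ \text{ and }\ |\nabla\psi|^2+2y=3r\ \text{ on }S. \tag{1}
$$
The vorticity $\omega:\mathbb R\to\mathbb R$ is continuous. As in [1], we assume throughout that:

- $\psi$ is bounded, and $|\psi_x|,|\psi_y|$ are bounded and uniformly continuous;
- the solution is not a *stream solution*, that is, one independent of $x$.

Write $\check\eta=\inf\eta$ and $\hat\eta=\sup\eta$. Since $1\le\eta(x)\sup|\psi_y|$, we have $\check\eta>0$.

### Laminar flows

Let $\Omega(\tau)=\int_0^\tau\omega$ and $s_0=(2\max_{[0,1]}\Omega)^{1/2}$. For $s>s_0$ and $0\le\tau\le1$, set
$$
q_s(\tau)=\sqrt{s^2-2\Omega(\tau)},\qquad Y_s(\tau)=\int_0^\tau\frac{dt}{q_s(t)},\qquad h(s)=Y_s(1),\qquad 3R(s)=q_s(1)^2+2h(s).
$$
The inverse $U_s=Y_s^{-1}$ satisfies $U_s'=q_s(U_s)$. It is the stream solution of depth $h(s)$ and total head $R(s)$. Let $h_0,r_0\in(0,\infty]$ be the limits of $h,R$ as $s\downarrow s_0$. When $h_0<\infty$, we also allow $s=s_0$ in these definitions.

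The depth $h$ decreases strictly from $h_0$ to $0$. The derivative of $3R$ with respect to $s^2$ is $1-\int_0^1q_s^{-3}$. It increases strictly from $-\infty$ to $1$; the first limit holds because $q_{s_0}^2$ is Lipschitz and has a zero. Hence $R$ decreases from $r_0$ to a minimum $r_c=R(s_c)$, where $s_c>s_0$, and then increases to infinity.

The equation $R(s)=r$ thus has one root $s_-\ge s_c$ if $r\ge r_c$, and one root $s_+\le s_c$ if $r_c\le r\le r_0$. The *conjugate depths* are $H_\pm=h(s_\pm)$. From the shape of $R$,
$$
R(s)\le r\iff r\ge r_c,\quad h(s)\ge H_-,\quad\text{and }\ h(s)\le H_+\text{ if }H_+\text{ is defined}. \tag{2}
$$
The same equivalence holds with all four inequalities strict.

### Statements

The numbering follows the November 2016 text of [1]. The main theorem is the first.

**Theorem 1.** *Suppose that $\psi\le1$ and $\check\eta\le h_0$, and define $\check s$ by $h(\check s)=\check\eta$. Then*

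- *(A) $r\ge r_c$;*
- *(B) $\eta(x)>H_-$ for all $x$;*
- *(C) $\check\eta\le H_+$ if $r\le r_0$.*

*If $\check\eta<h_0$, then moreover $\psi<U_{\check s}(y)$ in $\mathbb R\times(0,\check\eta)$, and (A) and (C) are strict whenever $\check\eta$ is attained.*

**Theorem 2.** *Suppose that $\psi\ge0$.*

- *(a) If $\hat\eta<h_0$ and $h(\hat s)=\hat\eta$, then $\psi>U_{\hat s}(y)$ in $D$.*
- *(b) If $\hat\eta<h_0$, $r\le r_0$ and $\psi\le1$, then $\hat\eta\ge H_+$, strictly if $\hat\eta$ is attained.*
- *(c) If $\hat\eta=h_0$, then $\hat\eta\ge H_+$ whenever $H_+$ is defined.*

Part (b) is stated in [1] without the hypothesis $\psi\le1$. In that form it is false, as the Appendix shows. The authors include this hypothesis in their later version for periodic waves [2, Theorem 3].

In the remaining theorems $\omega$ is locally Lipschitz. For $\sigma\in\mathbb R$, let $V_\sigma$ solve
$$
V''+\omega(V)=0,\qquad V(0)=0,\qquad V'(0)=\sigma .
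$$
By uniqueness, $V_\sigma$ is symmetric about each of its critical points. Consequently the comparison flows of [1] can be described as follows:

- $u_-(\cdot\,;s)=V_{-s}$, and $h_-(s)$ is the first positive root of $V_{-s}=1$;
- $u_+(\cdot\,;s)=V_s$, and $h_+(s)$ is the second positive root of $V_s=1$.

**Theorem 3.** *Let $\omega$ be locally Lipschitz, with $\omega(0)<0$ and $\Omega<0$ on $(0,1]$. Suppose that $\psi\le1$ and $\check\eta>h_0$. Then for all small $s>0$ we have $h_0<h_-(s)<\check\eta$, and $\psi<u_-(y;s)$ in $\mathbb R\times(0,h_-(s))$.*

**Theorem 4.** *Let $\omega$ be locally Lipschitz, with $\omega(1)>0$ and $\Omega<\Omega(1)$ on $[0,1)$. Suppose that $\psi\ge0$ and $\check\eta>h_0$. Then for all $s>s_0$ close to $s_0$ we have $h_0<h_+(s)<\check\eta$, and $\psi>u_+(y;s)$ in $D$.*

In Theorem 4, the values of $\omega$ on $(-\infty,0)$ do not enter (1). They only determine how $u_+$ continues after returning to zero. As in [1, §3.4], they are chosen so that $2\Omega<s_0^2$ there and $\omega$ vanishes far to the left. Then $u_+$ decreases on the whole half-line to the right of its maximum.

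## 2. Earlier proofs and what is new

Bounds of this kind, and the idea of comparing velocities at troughs and crests, go back to Keady and Norbury [3]. Their results with vorticity, and the extension in [4], require an upper bound on $\omega'$. I know of three proofs that avoid such a bound.

- **Kozlov, Kuznetsov and Lokharu [5]** assume $\psi_y\ge\delta>0$, which excludes counter-currents. They use the hodograph transform and a maximum principle derived from Harnack's inequality.
- **Kozlov and Kuznetsov [1]** allow counter-currents and assume $\omega$ locally Lipschitz. They slide a family of laminar flows towards $\psi$ and exclude contact at infinity by Harnack's inequality. Theorems 3 and 4 each need a further family, built in three stages, and asymptotic expansions of singular integrals.
- **Kozlov and Kuznetsov [2]** treat periodic waves, possibly overhanging, with $\omega\in L^p_{\rm loc}$, $p>2$, under conditions on the stagnation set. They combine sliding, a local hodograph transform and a weak Harnack inequality. Kozlov and Nazarov [6] extend this to $p>1$. We do not treat these variants.

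Here the sliding and Harnack arguments are replaced by the single identity (3) below, and the three-stage families and their expansions are not needed. The proof also weakens the hypothesis on $\omega$ in Theorems 1 and 2 from locally Lipschitz to continuous.

Composing a solution with the inverse of a one-dimensional profile is a familiar device in phase-field theory; see, for example, [7]. Also, when $\psi_y>0$, our function $w$ is, up to sign, the difference of heights that [5] studies in hodograph variables. The point here is that in the *physical* variables its equation has principal part $\Delta$ and needs no monotonicity of $\psi$.

Besides elementary ODE theory, the four proofs use only two textbook facts [8, Lemma 3.4 and Theorem 3.5]. Let $\Delta v+b\cdot\nabla v\ge0$ in an open disc, with $b$ bounded.

- *Strong maximum principle.* If $v$ attains its maximum in the disc, it is constant.
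- *Hopf's lemma.* If $v$ is $C^1$ on the closed disc and $v<v(P)$ inside, where $P$ is a boundary point, then the outward derivative of $v$ at $P$ is positive.

## 3. The comparison lemma

We first record the standard maximum principle in a strip.

**Lemma 1.** *Let $G\subset\mathbb R\times(0,d)$ be open, and let $L=\Delta+b\cdot\nabla$ with $b$ bounded. Let $v\in C^2(G)\cap C(\overline G)$ be bounded. If $v\le0$ on $\partial G$, and $Lv\ge0$ wherever $v>0$, then $v\le0$.*

*Proof.* The function $\chi=e^{\lambda y}-e^{\lambda d}-\sqrt{1+x^2}$ is negative, and $L\chi>0$ for large $\lambda$. Suppose that $v>0$ somewhere. For small $\varepsilon>0$, the function $v+\varepsilon\chi$ attains a positive maximum on $\overline G$. At that point $v>0$, so the point lies in $G$ and $L(v+\varepsilon\chi)>0$ there. This is impossible at an interior maximum. ∎

Now take any positive $q\in C^1[0,1]$ and extend it to a positive $C^1$ function on $\mathbb R$. Put
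$$
Y(\tau)=\int_0^\tau\frac{dt}{q(t)},\qquad w=Y(\psi)-y,\qquad e=(0,1).
$$
Then $\nabla\psi=q(\psi)(\nabla w+e)$. Taking the divergence gives $-\omega=q\,\Delta w+qq'\,|\nabla w+e|^2$, that is,
$$
\boxed{\,Lw:=\Delta w+b\cdot\nabla w=-\frac{\omega+qq'}{q}(\psi),\qquad b=q'(\psi)(\nabla w+2e).\,} \tag{3}
$$
Both $w$ and $b$ are bounded. For $q=q_s$ we have $\omega+qq'=0$ on $[0,1]$, so $Lw=0$ wherever $0\le\psi\le1$.

**Lemma 2.**

- *(a) If $\psi\le1$, $Y(1)\le\check\eta$ and $\omega+qq'\le0$ on $[0,1]$, then $Y(\psi)<y$ in $D$.*
- *(b) If $\psi\ge0$, $Y(1)\ge\hat\eta$ and $\omega+qq'\ge0$ on $[0,1]$, then $Y(\psi)>y$ in $D$.*

*Proof.* (a) We have $w=0$ on the bottom and $w=Y(1)-\eta\le0$ on $S$. At a point of $D$ where $w\ge0$, we have $Y(\psi)\ge y>0$. Hence $0<\psi\le1$, and so $Lw\ge0$, near that point. Lemma 1 gives $w\le0$.

By the strong maximum principle, the zero set of $w$ is open as well as closed in $D$. It is not all of $D$, since $w\equiv0$ would give a stream solution. So it is empty.

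(b) Apply the same argument to $-w$. At a point of $D$ where $w\le0$, we have $Y(\psi)\le y<Y(1)$. Hence $0\le\psi<1$ and $Lw\le0$ nearby. ∎

In particular, if $\psi\le1$ and $\check\eta\ge h_0$, then (a) applies to every $q_s$ with $s>s_0$. As $s\downarrow s_0$, monotone convergence gives $Y_{s_0}(\psi)\le y$ wherever $\psi\ge0$. Thus
$$
\psi\le U_{s_0}(y)\quad\text{for }0\le y\le h_0,\qquad\text{if }\psi\le1\text{ and }\check\eta\ge h_0. \tag{4}
$$

We shall also use the expansion
$$
\psi(x,\eta(x)-t)=1-t\,\psi_y(x,\eta(x))+o(t)\quad\text{as }t\downarrow0,\ \text{uniformly in }x. \tag{5}
$$
It holds because uniform continuity of $|\psi_y|$ implies that of $\psi_y$ along vertical segments, by the intermediate value theorem.

## 4. Proof of Theorem 1

Write $U=U_{\check s}$ and $q=q_{\check s}$. If $\check\eta<h_0$, Lemma 2(a) gives $\psi<U$ in $\mathbb R\times(0,\check\eta)$. If $\check\eta=h_0$, then (4) gives $\psi\le U$ there.

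By (1), $\psi_y\le p:=\sqrt{3r-2\check\eta}$ on $S$. Use (5) along a sequence with $\eta(x_n)\to\check\eta$. This gives
$$
U(\check\eta-t)\ge1-pt+o(t).
$$
Hence $q(1)=U'(\check\eta)\le p$, which is $R(\check s)\le r$. By (2) we obtain (A), (C) and $H_-\le\check\eta$.

Suppose that $\check\eta<h_0$ and $\check\eta=\eta(x_0)$. Take a small disc in the strip touching $S$ at $P=(x_0,\check\eta)$. In the disc $Lw=0$ and $w<0=w(P)$. Hopf's lemma gives $w_y(P)>0$, that is, $q(1)<\psi_y(P)\le p$. Thus $R(\check s)<r$, and the strict form of (2) gives (B) and the strict forms of (A) and (C).

In the other cases (B) is immediate. If $\check\eta$ is not attained, then $H_-\le\check\eta<\eta(x)$. If $\check\eta=h_0$, then $H_-\le h(s_c)<h_0$. ∎

## 5. Proof of Theorem 2

Part (a) is Lemma 2(b) with $q=q_{\hat s}$. Part (c) holds because $H_+=h(s_+)\le h_0$.

For (b), Theorem 1 gives $r\ge r_c$ and $\hat\eta>H_-$. By (2), it suffices to prove that $R(\hat s)\ge r$, strictly if $\hat\eta$ is attained.

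On $S$ we have $\psi_x=-\eta'\psi_y$. Also $\psi_y\ge0$ there, because $\psi\le1$. Therefore
$$
\psi_y=\sqrt{\frac{3r-2\eta}{1+\eta'^2}}\quad\text{on }S.
$$
Let $x_n$ maximize $\eta(x)-n^{-1}\sqrt{1+x^2}$. Then $\eta(x_n)\to\hat\eta$ and $\eta'(x_n)\to0$. So $\psi_y(x_n,\eta(x_n))\to p:=\sqrt{3r-2\hat\eta}$. By (a) and (5),
$$
U_{\hat s}(\hat\eta-t)\le1-pt+o(t).
$$
Hence $q(1)\ge p$, which is $R(\hat s)\ge r$.

Now suppose that $\hat\eta=\eta(x_0)$. A $C^1$ crest need not have an interior tangent disc, so we use Hopf's barrier directly. Put
$$
\rho=\hat\eta-y-(x-x_0)^2,\qquad \beta=e^{\lambda\rho}-1,\qquad G=D\cap\{\rho>0,\ y>\check\eta/2\}.
$$
The set $G$ is bounded and $|\nabla\rho|\ge1$, so $L\beta\ge0=Lw$ in $G$ for large $\lambda$. For small $\varepsilon>0$ we have $\varepsilon\beta\le w$ on each part of $\partial G$:

- on $\rho=0$, because $\beta=0\le w$;
- on $y=\check\eta/2$, by compactness, because $w>0$;
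- on $S$, because $w=\hat\eta-y\ge\rho$ and $\beta\le C\rho$.

Lemma 1 gives $w\ge\varepsilon\beta$ in $G$. In particular, $w(x_0,\hat\eta-t)\ge\varepsilon\lambda t$ for small $t>0$. So $w_y<0$ at the crest, which means $p<q(1)$. Thus $R(\hat s)>r$. ∎

## 6. Proofs of Theorems 3 and 4

In both theorems $q_{s_0}>0$ on $(0,1)$, so $V:=V_{s_0}$ coincides with $U_{s_0}$ on $[0,h_0]$. Suppose that $V$ exists on $[0,d]$. For $\sigma$ near $s_0$, Lipschitz dependence on initial data gives
$$
|V_\sigma'-V'|\le C|\sigma-s_0|,\qquad |V_\sigma-V|\le C|\sigma-s_0|\,y\qquad\text{on }[0,d]. \tag{6}
$$
We compare $\psi$ with $V$ alone and then perturb.

**Lemma 3.** *Let $d<\check\eta$ and fix a sign. Suppose that $z=\pm(V-\psi)$ satisfies $z\ge0$ for $0\le y\le d$, and $z\ge c>0$ on $y=d$. Then $\pm(V_\sigma-\psi)>0$ for $0<y\le d$ and all $\sigma$ near $s_0$.*

*Proof.* Since $\omega$ is locally Lipschitz, $\Delta z\le k^2z$ for some $k>0$. The function $v=c\sinh(ky)/\sinh(kd)-z$ therefore satisfies $\Delta v\ge k^2v$. Lemma 1 gives $v\le0$, so $z\ge cky/\sinh(kd)$. Now use (6). ∎

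### Proof of Theorem 3

Here $s_0=0$ and $V'(h_0)=q_0(1)>0$. Choose $d\in(h_0,\check\eta)$ with $V>1$ on $(h_0,d]$. By (4) and $\psi\le1$, Lemma 3 applies to $V-\psi$. Hence $\psi<V_{-s}$ for $0<y\le d$ and small $s>0$. Also $V_{-s}(d)>1$, so $h_-(s)<d$.

It remains to show that $h_-(s)>h_0$. The function $V$ is even, and $a:=V''(0)=-\omega(0)>0$. The translate $V(y-s/a)$ has Cauchy data $(0,-s)+O(s^2)$ at $y=0$. So for $0\le y\le h_0$ and small $s>0$,
$$
V_{-s}(y)=V(y-s/a)+O(s^2)\le V(h_0-s/a)+O(s^2)<1,
$$
where the last step uses $V'(h_0)>0$. ∎

### Proof of Theorem 4

We first claim that, in $D$,
$$
\psi\ge V(y)\ \text{ for }y\le h_0,\qquad \psi\ge1\ \text{ for }y\ge h_0. \tag{7}
$$
On $[0,1]$, put
$$
\omega_n(\tau)=\min\{\omega(\tau),\,n(1-\tau)\},\qquad q(\tau)^2=\varepsilon^2+2\int_\tau^1\omega_n .
$$
The integral is nonnegative on a fixed interval $[1-\delta,1]$ where $\omega>0$. It converges uniformly to $\Omega(1)-\Omega(\tau)$, which is positive on $[0,1-\delta]$. So for large $n$ and every $\varepsilon>0$, this defines a positive $q\in C^1[0,1]$, and $\omega+qq'=\omega-\omega_n\ge0$.

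Since $q^2\le\varepsilon^2+n(1-\tau)^2$, we have $Y(1)\to\infty$ as $\varepsilon\to0$. Choose $\varepsilon\in(0,1/n)$ with $Y(1)\ge\hat\eta$. Lemma 2(b) gives $y<Y(\psi)$ in $D$. Letting $n\to\infty$, we obtain $y\le Y_{s_0}(\psi)<h_0$ at every point where $\psi<1$. This proves (7).

Since $V'(h_0)=q_{s_0}(1)=0$, the function $V$ is symmetric about $h_0$. Hence $V<1$ on $(h_0,2h_0]$. Fix $d$ with $h_0<d<\min\{\check\eta,2h_0\}$. By (7), Lemma 3 applies to $\psi-V$. For $s>s_0$ close to $s_0$, it gives $\psi>V_s$ for $0<y\le d$.

The function $V_s$ crosses the level $1$ upwards at $h(s)<h_0$, and $V_s(d)<1$. Hence $h_+(s)<d$. At points of $D$ with $y>d$ we therefore have $V_s<1\le\psi$. So $\psi>V_s$ throughout $D$.

Finally, $V_s'(h_+(s))=-\sqrt{s^2-s_0^2}$, whereas (6) gives $V_s'\ge-C(s-s_0)$ on $[0,h_0]$. Hence $h_+(s)>h_0$ for $s$ close to $s_0$. ∎

## Appendix. Theorem 2(b) fails without $\psi\le1$

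This appendix is not used above. It follows the method of bifurcation at fixed total head from [9].

**Proposition.** *For $\omega(\tau)=(\tau-1)^2$ we have $h_0=r_0=\infty$, and (1) has periodic non-stream solutions with $\psi\ge0$, $r>r_c$ and $\hat\eta<H_+$.*

*Proof.* We have $q_{s_0}^2=\frac23(1-\tau)^3$, so $h_0=r_0=\infty$.

*The stream.* For $s>s_0$, the function $V_s$ rises above $1$ and turns at a point $y_+$. It returns to $1$ at $d=d(s)>h(s)$, with slope $-p$, where $p=q_s(1)>0$. The function $d(s)$ is smooth, and $p^2+2d\to\infty$ as $s\to\infty$. So we can fix $s$ with $s+d'(s)\ne0$.

Put $3r=p^2+2d$. Then $(V_s,d)$ is a stream solution of (1). Moreover, $d=h(\sigma)$ for some $\sigma\in(s_0,s)$, and $R(\sigma)<r$. By (2), $r>r_c$ and $d<H_+$.

*An eigenvalue problem.* Consider
$$
-\phi''-\omega'(V_s)\phi=\mu\phi,\qquad \phi(0)=0,\qquad \phi'(d)=\phi(d)/p^2.
$$
Its quadratic form is $\int_0^d(\phi'^2-\omega'(V_s)\phi^2)-\phi(d)^2/p^2$. Take $\phi=0$ on $[0,y_+]$ and $\phi=V_s'$ on $[y_+,d]$. Since $V_s''(d)=-\omega(1)=0$, integration by parts shows that the form equals $-1$. So the lowest eigenvalue is $-k_*^2$ for some $k_*>0$. It is simple; call its eigenfunction $\phi_*$.

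Zero is not an eigenvalue. Indeed, an eigenfunction would be a multiple of $Z=\partial_sV_s$. Differentiating $V_s(d(s))=1$ and $V_s'^2+2\Omega(V_s)=s^2$ in $s$ gives $Z(d)=p\,d'(s)$ and $Z'(d)=-s/p$. Hence
$$
Z'(d)-Z(d)/p^2=-(s+d'(s))/p\ne0.
$$

*Bifurcation.* Fix $\alpha\in(0,1)$. Let $v(\xi,\zeta)\in C^{2,\alpha}(\mathbb R\times[0,d])$ be small, even and $2\pi$-periodic in $\xi$, and zero on $\zeta=0$. Define $\eta$ near $d$, and then $\psi$, by
$$
V_s(\eta(x))+v(kx,d)=1,\qquad \psi(x,y)=V_s(y)+v\big(kx,\ yd/\eta(x)\big).
$$
Both Dirichlet conditions in (1) hold. The other two equations become $F(k,v)=0$, where $F$ is a smooth map into the even periodic functions in $C^\alpha\times C^{1,\alpha}$. We have $F(k,0)=0$ and
$$
F_v(k,0)v=\Big(k^2v_{\xi\xi}+v_{\zeta\zeta}+\omega'(V_s)v,\ \ -2p\,(v_\zeta-v/p^2)\big|_{\zeta=d}\Big).
$$
This Dirichlet–Robin operator is Fredholm of index zero by Schauder theory [8, Chapter 6]. The mode $\cos n\xi$ contributes to its kernel exactly when $-n^2k^2$ is an eigenvalue. So at $k=k_*$ the kernel is spanned by $v_*=\phi_*(\zeta)\cos\xi$. By Green's identity, $(f,0)$ lies in the range only if $f$ is orthogonal to $v_*$. Hence $F_{kv}(k_*,0)v_*=(-2k_*v_*,0)$ is not in the range.

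The Crandall–Rabinowitz theorem [10, Theorem 1.7] states that, under these conditions, $F$ has zeros $(k_*+o(1),\ \varepsilon v_*+o(\varepsilon))$ as $\varepsilon\to0$. For small $\varepsilon\ne0$ they give non-stream solutions with $\hat\eta<H_+$. They satisfy $\psi\ge0$, because in $D$ we have $V_s(y)\ge cy$ with a fixed $c>0$, and $|\psi-V_s|\le C|\varepsilon|y$. ∎
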